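\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{corc}{Corollary C}
\newtheorem*{nonum}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rank}

\begin{document}

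\title[Homologically trivial actions on complex surfaces]{Order and rank bounds for homologically trivial actions on complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a minimal compact complex surface with non-zero Euler characteristic, and let $G$ be a finite group of automorphisms of $S$ acting trivially on integral homology. We prove that $|G|\leq 3$ if $S$ has Kodaira dimension one. The bound is sharp, and answers the main question left open by Catanese, Liu and Sch\"utt. If $S$ is of general type, we show that the $p$-rank of $G$ is at most one for all $p\geq 5$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:one}

This paper is about the size of a finite group which acts on a closed $4$-manifold without being detected by homology. All actions are effective, and an action is \emph{homologically trivial} if it induces the identity on integral homology and cohomology. We write $e(M)$ for the Euler characteristic, and $\rk_p(G)$ for the largest $r$ such that $(\bZ/p)^r\leq G$.

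For locally linear actions with $H_1(M)=0$ and $b_2(M)\geq 3$, McCooey \cite{McC}, following Edmonds \cite{Edm}, proved that such a group embeds in a $2$-torus. Hambleton and Pamuk \cite{HP} asked which groups can act when $H_1(M)$ is arbitrary and $e(M)\neq 0$. They conjectured that $\rk_p(G)\leq 2$ for odd $p$. For pseudofree actions they proved this, together with the bound $\rk_p(G)\leq 1$ for $p\geq 5$.

We study the same problem for holomorphic actions, where one can hope to bound the \emph{order} of the group. Let $\Aut_\bZ(S)$ be the group of homologically trivial automorphisms of a compact complex surface $S$. If $S$ is minimal, of Kodaira dimension $\kappa(S)\geq 0$, and $e(S)\neq 0$, then $\Aut_\bZ(S)$ is finite (see \cite[\S1]{CLS}).

\begin{question}
Is there a bound for $|\Aut_\bZ(S)|$, independent of $S$, for minimal surfaces with $\kappa(S)\geq 0$ and $e(S)\neq 0$?
\end{question}

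The group is trivial for K3 surfaces \cite{BR}, and has order at most two for Enriques surfaces \cite{MN}. Cai \cite{Cai04} gave an absolute bound for surfaces of general type. For $\kappa(S)=1$ the best result has been the following, where $p_g$ is the geometric genus.

\begin{nonum}[Catanese, Liu and Sch\"utt \cite{CLS}]
Let $S$ be a minimal projective surface with $\kappa(S)=1$ and $e(S)\neq 0$.
\begin{enumerate}
\item If $p_g(S)=0$ then $|\Aut_\bZ(S)|\leq 9$, and the orders $2$ and $3$ occur.
\item If the elliptic fibration is isotrivial then $|\Aut_\bZ(S)|\leq 3$.
\item If $p_g(S)>0$, the group of automorphisms acting trivially on rational cohomology can contain any $2$-generated finite abelian group.
\end{enumerate}
\end{nonum}

They single out the existence of an absolute bound in the non-isotrivial case with $p_g>0$ as the main remaining open question. By (3), any such bound must come from the torsion in homology. The difficulty, as they explain, is to compute the action on $H^2(S;\bZ)$ when it has both torsion and transcendental classes. Our first result gives the optimal bound in all cases. Put $\chi=\chi(\cO_S)$.

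\begin{thma}
Let $S$ be a minimal compact complex surface with $\kappa(S)=1$ and $e(S)\neq 0$, and let $G=\Aut_\bZ(S)$.
\begin{enumerate}
\item The order of $G$ is at most $3$.
\item If $p_g(S)>0$ and $G\neq 1$, then $G$ acts by translations on the fibres of the elliptic fibration. There is a multiple fibre of type ${}_mI_{8\chi}$ if $|G|=2$, or ${}_mI_{9\chi}$ if $|G|=3$, and $|G|$ divides $m$.
\item For every $k\geq 1$, both $\bZ/2$ and $\bZ/3$ occur for projective surfaces with $p_g=k$.
\end{enumerate}
\end{thma}

For $p_g>0$ we also give a necessary and sufficient condition for an automorphism to be homologically trivial (Theorem \ref{thm:criterion}).

Our second result shows that, on a surface of general type, the Hambleton--Pamuk bound for $p\geq 5$ holds without any assumption on the singular set.

\begin{thmb}
If $S$ is a minimal surface of general type, then $\rk_p(\Aut_\bZ(S))\leq 1$ for every prime $p\geq 5$.
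\end{thmb}

Combining these with \cite{BR,MN,Cai04} answers the Question.

\begin{corc}
There is a constant $C$ such that $|\Aut_\bZ(S)|\leq C$ for every minimal compact complex surface with $\kappa(S)\geq 0$ and $e(S)\neq 0$. The Sylow $p$-subgroups of $\Aut_\bZ(S)$ are cyclic for $p\geq 5$.
\end{corc}

\begin{remark}
Our results concern holomorphic actions, and we do not treat the conjecture of \cite{HP} for general locally linear actions. We also do not determine the best constant for surfaces of general type, where groups of order two are known to occur \cite{Cai07,CF}. Elliptic surfaces with $e(S)=0$ are treated in \cite{CFGLS}.
\end{remark}

The proof of Theorem A avoids any choice of generators for $H^2(S;\bZ)$. We measure the action on this group by a flux integral, which can be computed inside a single fibre. Its vanishing produces a character of the first homology of the complement of that fibre. We then show that the monodromy of the fibration allows such a character only for one fibre, and only of order $2$ or $3$.

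The reduction to translations is due to Catanese, Liu and Sch\"utt \cite{CLS} (see \cite{CS} for non-algebraic surfaces), who also use modular curves and twisting by torsion sections. We include proofs of the parts of their analysis that we need. The use of Borel cohomology above the dimension of the manifold, in the proof of Theorem B, follows \cite{Edm} and \cite{HP}.

The paper is arranged as follows. Section \ref{sec:two} contains the flux formula, and Section \ref{sec:three} applies it to elliptic fibrations. The first two parts of Theorem A are proved in Section \ref{sec:four}, and Theorem B in Section \ref{sec:five}. The examples for the last part of Theorem A are in Section \ref{sec:six}.

\section{The flux of a periodic map}\label{sec:two}

Coefficients are integral unless indicated, and $\epsilon(w)=\exp(2\pi i w)$. For a closed manifold $M$, the universal coefficient theorem gives an isomorphism
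$$\Tors H^2(M)\cong \Hom(\Tors H_1(M),\bQ/\bZ).$$
If the cocycle $a$ represents a torsion class and $N\gamma=\partial \Sigma$, the value of $[a]$ on $[\gamma]$ is $a(\Sigma)/N$. The next lemma is a version of the classical relation between flux and holonomy.

\begin{lemma}\label{lem:flux}
Let $g$ be a diffeomorphism of finite order of a closed manifold $M$, acting trivially on $H^2(M;\bR)$. Let $\omega$ be a $g$-invariant closed $2$-form representing the real image of a class $D\in H^2(M)$. Suppose that $\gamma$ is a $1$-cycle whose class is torsion, and that $g\gamma-\gamma=\partial A$. Then the value of the torsion class $D-g^*D$ on $[\gamma]$ is $\int_A\omega$ modulo $\bZ$.
\end{lemma}

\begin{proof}
Write $N\gamma=\partial\Sigma$, and let $c$ be an integral cocycle representing $D$. The chain $Z=NA+\Sigma-g\Sigma$ is a cycle. Since $\omega$ is invariant,
$$N\int_A\omega=\int_Z\omega=c(Z)=Nc(A)+(c-g^*c)(\Sigma).$$
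Now divide by $N$.
\end{proof}

Invariant forms $\omega$ exist by averaging. We apply the lemma to curves in a compact complex surface $S$.

By a \emph{cycle} we mean a reduced curve $C=C_1\cup\dots\cup C_n$ of Kodaira type $I_n$, $n\geq 1$. Choose normalizations $\nu_j\colon\bP^1\to C_j$ so that the nodes are $P_j=\nu_j(\infty)=\nu_{j+1}(0)$, with indices modulo $n$. We say that an automorphism $g$ of finite order \emph{preserves the cycle} if it maps each $C_j$ to itself and acts trivially on $H_1(C)\cong \bZ$. The second condition follows from the first if $n\geq 3$.

In that case $g$ fixes each node and each branch through it. It acts on the $j$-th normalization by $z\mapsto\epsilon(w_j)z$, for some $w_j\in\bQ/\bZ$. Its eigenvalues at $P_j$ are $\epsilon(-w_j)$ and $\epsilon(w_{j+1})$. We put
$$\delta_C(g)=w_{j+1}-w_j\in\bQ/\bZ,$$
so that $\epsilon(\delta_C(g))$ is the determinant of $g$ at $P_j$. This does not depend on $j$: the normal bundle of $\nu_j$ has degree $-2$, which gives $w_{j-1}+w_{j+1}=2w_j$. Clearly $\delta_C$ is additive in $g$.

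\begin{lemma}\label{lem:local}
Let $g$ be an automorphism of $S$ of finite order, acting trivially on $H^2(S;\bR)$. Let $C$ be a $g$-invariant curve such that $H_1(C)$ maps into $\Tors H_1(S)$, and let $D\in H^2(S)$.
\begin{enumerate}
\item If $C$ is a cycle preserved by $g$, the value of $D-g^*D$ on a generator of $H_1(C)$ is $\pm\sum_j w_j\,(D\cdot C_j)$.
\item If $C$ is a smooth elliptic curve on which $g$ is the translation by $a\in H_1(C)\otimes\bQ/\bZ$, the value of $D-g^*D$ on $\gamma\in H_1(C)$ is $\pm(D\cdot C)\la a,\gamma\ra$, where $\la\ ,\,\ra$ is the intersection pairing.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), let $\gamma$ be the union of the arcs $\nu_j([0,\infty])$. Then $g\gamma-\gamma$ bounds a union $A$ of sectors of angles $2\pi w_j$. The form $\nu_j^*\omega$ is invariant under rotation by $\epsilon(w_j)$, so its integral over the $j$-th sector is $w_j(D\cdot C_j)$.

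In case (2), let $A$ be the cylinder swept out by translating $\gamma$ along a lift of $a$. On $C$, the form $\omega$ is the sum of $D\cdot C$ times the flat area form of total area one, and $d\eta$ for a $g$-invariant form $\eta$. The second term contributes $\int_{g\gamma}\eta-\int_\gamma\eta=0$, and the first gives the stated value.
\end{proof}

Near $P_j$, choose coordinates with $C=\{xy=0\}$. The circles $\{xy=c,\ |x|=|y|\}$, for small $c\neq 0$, are called \emph{vanishing circles}.

\begin{proposition}\label{prop:character}
Let $g$ be a homologically trivial automorphism of finite order, preserving a cycle $C$ such that $H_1(C)$ maps into $\Tors H_1(S)$. Then there is a homomorphism $\phi\colon H_1(S-C)\to\bQ/\bZ$ which takes the value $\pm\delta_C(g)$ on each vanishing circle of $C$.
\end{proposition}

\begin{proof}
Consider the exact sequence
$$H_2(S)\to H_2(S,S-C)\to H_1(S-C).$$
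By duality, the middle group is $H^2(C)\cong\bZ^n$. A basis is given by normal discs to the $C_j$, whose boundaries are the meridians $\mu_j$. The first map sends the Poincar\'e dual of $D$ to $(D\cdot C_j)_j$.

By Lemma \ref{lem:local}, the homomorphism sending the $j$-th disc to $w_j$ vanishes on the image of $H_2(S)$. It therefore factors through the subgroup of $H_1(S-C)$ generated by the meridians. As $\bQ/\bZ$ is divisible, it extends to a homomorphism $\phi$ with $\phi(\mu_j)=w_j$. A vanishing circle at $P_j$ has class $\pm(\mu_{j+1}-\mu_j)$.
\end{proof}

\section{Special fibres}\label{sec:three}

\noindent\textbf{Assumption}: \emph{In this section and the next, $S$ is a minimal surface with $\kappa(S)=1$ and $e(S)\neq 0$, and $f\colon S\to B$ is its elliptic fibration.}

\medskip
Every automorphism of $S$ preserves $f$. We have $e(S)=12\chi>0$ and $b_1(S)=b_1(B)$, so $S$ is K\"ahler. We use the following standard facts (see \cite[Ch.~V]{BHPV} and \cite{FM}).

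\begin{enumerate}
\item[(E1)] A fibre is either \emph{additive}, or has the form $F=mF'$ with $m\geq1$ and $F'$ a smooth elliptic curve or a cycle. If $F'$ is a cycle we call $F$ \emph{multiplicative}, and write $\delta_F$ for $\delta_{F'}$. Additive fibres are simply connected and have a component of multiplicity one. The normal bundle of $F'$ has order $m$.

\item[(E2)] The first homology of a general fibre maps to zero in $H_1(S)$, and $H_1(S)/\Tors\cong H_1(B)$. The torsion subgroup is $(\bigoplus_i\bZ/m_i)/\la\sum_i\gamma_i\ra$, where the $i$-th generator $\gamma_i$ is carried by the $i$-th multiple fibre $m_iF_i'$.

\item[(E3)] $K_S=f^*(K_B+L)+\sum_i(m_i-1)F_i'$, where $\deg L=\chi$. In particular, if $B=\bP^1$, then $\kappa(S)=1$ requires at least one multiple fibre when $\chi=2$, and at least two when $\chi=1$.
\end{enumerate}

Let $\Lambda\cong\bZ^2$ be the first homology of a general fibre, and let $\Gamma\leq SL(\Lambda)$ be the monodromy group. The vanishing circles of a multiplicative fibre $F$ are parallel essential curves in the nearby fibres. Transporting them along all possible paths, with both orientations, gives a $\Gamma$-invariant set $V_F\subset\Lambda$ of primitive vectors.

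\begin{enumerate}
\item[(E4)] If there are no additive fibres, then every primitive vector of $\Lambda$ lies in $V_F$ for some multiplicative fibre $F$.
\end{enumerate}

To see this, note that the $j$-invariant has a pole of order $n$ at a fibre of type ${}_mI_n$, and hence has degree $e(S)>0$. So $\Gamma$ has finite index, and $B$ maps onto the compact modular curve of $\Gamma$. The cusps of this curve correspond to the $\Gamma$-orbits of primitive vectors up to sign. At a point of $B$ over the cusp of $v$, the local monodromy is a non-trivial unipotent element fixing $v$, so $v$ is the class of a vanishing circle.

An automorphism $g$ is a \emph{translation} if it acts trivially on $B$ and on $\Lambda$. A translation of finite order is determined by a $\Gamma$-invariant element $\sigma(g)\in\Lambda\otimes\bQ/\bZ$.

\begin{lemma}\label{lem:node}
Let $F=mF'$ be a multiplicative fibre over $b\in B$, and let $g$ be an automorphism of finite order preserving the cycle $F'$.
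\begin{enumerate}
\item The action of $g$ on $T_bB$ is multiplication by $\epsilon(m\delta_F(g))$.
\item If $\delta_F(g)=0$, then $g$ is a translation, and $\la\sigma(g),v\ra=0$ for all $v\in V_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a coordinate $t$ at $b$, and coordinates $(x,y)$ at a node, in which $g$ is diagonal and $F'=\{xy=0\}$. Then $t=u\cdot(xy)^m$ for a unit $u$. Comparing leading terms proves (1), and shows that $u$ is invariant. After multiplying $x$ by $u^{1/m}$, we may assume that $t=(xy)^m$.

If $\delta_F(g)=0$, then $g$ is trivial on $B$ and rotates each vanishing circle. It thus fixes a non-zero class $v$ in the homology of a nearby fibre, so it is a translation. The $g$-translates of an arc from a point to its image, taken along the circle, add up to a multiple of $v$. Hence $\sigma(g)\in v\otimes\bQ/\bZ$, and $\la\sigma(g),v\ra=0$. The statement for all of $V_F$ follows from $\Gamma$-invariance.
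\end{proof}

\begin{lemma}\label{lem:translation}
Let $g\neq 1$ be a translation of finite order which maps every component of every fibre to itself. Then there are no additive fibres, $g$ preserves the cycle of every multiplicative fibre, and $\delta_F(g)\neq 0$ for some $F$. Any such $F$ is a multiple fibre.
\end{lemma}

\begin{proof}
Near an additive fibre, $f$ has a local section. The smooth locus of $f$ is then a family of groups, and $g$ is translation by a section of finite order. Since $g$ preserves components, this section meets the identity component of the special fibre. That component is the group $\bC$, so the section passes through the origin. Thus $g$ has a fixed point at which it is trivial both along the fibre and on the base. As $g$ has finite order, it is the identity. So there are no additive fibres.

The first homology of a nearby fibre maps onto $H_1(F';\bQ)$, so $g$ preserves every cycle $F'$. Choose a primitive $v$ with $\la\sigma(g),v\ra\neq 0$. By (E4) we have $v\in V_F$ for some $F$, and then $\delta_F(g)\neq 0$ by Lemma \ref{lem:node}(2). Finally, $m\delta_F(g)=0$ by Lemma \ref{lem:node}(1).
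\end{proof}

A homologically trivial automorphism preserves every irreducible curve of negative self-intersection, and therefore every component of a reducible fibre. So Lemma \ref{lem:translation} applies to all non-trivial translations in $\Aut_\bZ(S)$.

\begin{definition}
A multiplicative fibre $F$ is \emph{special} if some $g\in\Aut_\bZ(S)$ preserves its cycle and has $\delta_F(g)\neq 0$.
\end{definition}

The following is the main step in the proof of Theorem A.

\begin{proposition}\label{prop:special}
There is at most one special fibre. If $F$ is special, and $N$ is the order of a non-zero value $\delta_F(g)$ as in the definition, then $N=2$ or $3$, and $F$ has $12\chi N/(N+1)$ components.
\end{proposition}

\begin{proof}
Put $\delta=\delta_F(g)$. By (E2), Proposition \ref{prop:character} applies to $F'$. Let $\tau\colon\Lambda\to\bQ/\bZ$ be the restriction of the resulting character $\phi$ to a general fibre. Parallel transport takes place in $S-F'$, so $\tau$ is $\Gamma$-invariant. Its values on $V_F$ are $\pm\delta$.

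An additive fibre has a simply connected neighbourhood in $S-F'$, which would force $\tau=0$. Hence there are no additive fibres. The vanishing circles of any other multiplicative fibre $F_1$ bound discs in $S-F'$, so
\begin{equation}\label{eq:tau}
\tau(V_{F_1})=0\qquad\text{for all } F_1\neq F.
\end{equation}

By (E4), the only values of $\tau$ on primitive vectors are $0$ and $\pm\delta$. In particular, the image of $\tau$ is cyclic of order $N$. Choose a basis $e_1,e_2$ of $\Lambda$ such that $\tau(e_1)$ generates the image and $\tau(e_2)=0$. All the vectors $ke_1+e_2$ are primitive, so every element of the image is $0$ or $\pm\delta$. Therefore $N\leq 3$.

Suppose that there is a second special fibre, with character $\tau'$. By (E4) and \eqref{eq:tau}, every primitive vector lies in $\ker\tau$ or in $\ker\tau'$. This is impossible, because a proper subgroup of $\Lambda$ contains at most one of $e_1$, $e_2$ and $e_1+e_2$.

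It remains to count the components. The group $\Gamma$ preserves the sublattice $\ker\tau$ of prime index $N$, so the $j$-invariant factors as $B\to X_0(N)\to\bP^1$. The second map has degree $N+1$, so the first has degree $12\chi/(N+1)$. The curve $X_0(N)$ has two cusps. The primitive vectors in $\ker\tau$ give a cusp of width $1$, and the others give a cusp of width $N$. By \eqref{eq:tau}, $F$ is the only fibre over the second cusp. Hence the pole of $j$ at $F$ has order $12\chi N/(N+1)$, and this is the number of components.
\end{proof}

\section{The proof of Theorem A}\label{sec:four}

Let $G=\Aut_\bZ(S)$. We first consider the action on the base.

\begin{proposition}\label{prop:base}
If some $g\in G$ acts non-trivially on $B$, then $p_g(S)=0$ and $S$ has a special fibre.
\end{proposition}

\begin{proof}
The Lefschetz number of $g$ is $e(S)\neq 0$, so $g$ has a fixed point on $B$. It also acts trivially on $H^1(B)$. Hence $B=\bP^1$, and $g$ has exactly two fixed points $0,\infty\in B$.

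Every reducible fibre lies over one of these points. So does every multiple fibre $mF'$, because $\Pic(S)$ embeds in $H^2(S)$ and $h^0(F')=1$. If $\chi\geq 3$, then by (E3) the canonical map of $S$ factors through an embedding of $B$, and $g$ would act trivially on $B$. Therefore $\chi\leq 2$.

For $b=0,\infty$, let $c_b$ be the number of components of the fibre $F_b$, and let $t_b$ be the trace of $g$ on $H^1(F_b)$. The fixed set of $g$ lies in these two fibres, so the Lefschetz formula gives
$$12\chi=L_0+L_\infty,\qquad L_b=1+c_b-t_b.$$
If $F_b$ is additive, then $t_b=0$. If it is multiplicative, then $t_b=\pm1$, with $t_b=1$ when $c_b\geq 3$. If it has smooth support, then $|t_b|\leq 2$. Thus $L_b\leq 4$ whenever $t_b<0$ or the support is smooth.

\smallskip\noindent\textbf{The case $\chi=1$.} Here $p_g=0$. By (E3), both $F_0$ and $F_\infty$ are multiple, so neither is additive. One of them, say $F_0$, has $L_0\geq 6$. It is then multiplicative with at least five components, so $g$ preserves its cycle. By Lemma \ref{lem:node}(1), $\delta_{F_0}(g)\neq 0$, and $F_0$ is special.

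\smallskip\noindent\textbf{The case $\chi=2$.} The components of the two fibres, together with a K\"ahler class, span a subspace of $H^{1,1}(S)$ of dimension $c_0+c_\infty$. Hence $c_0+c_\infty\leq 20$, and so $t_0+t_\infty\leq -2$. The traces cannot both be negative, since $L_0+L_\infty=24$. We may therefore assume that $t_0=-2$ and $t_\infty=0$. Then $F_0$ has smooth support, and $F_\infty$ is additive because $L_\infty=20$.

By (E3), $F_0=mF_0'$ is the unique multiple fibre. The map $g$ acts as $-1$ on $\Pic^0(F_0')$ and fixes the normal bundle, so $m=2$. Thus $K_S=F_0'$. At a fixed point on $F_0'$, choose coordinates with $F_0'=\{s=0\}$ and $g(s,z)=(\alpha s,-z)$. The holomorphic $2$-form is a unit times $s\,ds\wedge dz$. It is $g$-invariant, so $\alpha^2=-1$.

It follows that $g^2\neq 1$, and that $g^2$ acts trivially on $B$. Since $g^2$ preserves the $2$-form, it is a translation. This contradicts Lemma \ref{lem:translation}, because $F_\infty$ is additive. So the case $\chi=2$ does not occur.
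\end{proof}

\begin{proof}[The proof of Theorem A, parts (1) and (2)]
Suppose first that there is a special fibre $F$. By Proposition \ref{prop:special} it has at least eight components, so all of $G$ preserves its cycle. We obtain a homomorphism $\delta_F\colon G\to\bQ/\bZ$. Its image is cyclic, and has order $2$ or $3$ by the same proposition.

An element of the kernel is a translation, by Lemma \ref{lem:node}(2). By Lemma \ref{lem:translation}, a non-trivial translation in $G$ has $\delta\neq0$ at some special fibre, and $F$ is the only one. So $\delta_F$ is injective, and $|G|\leq 3$.

Now suppose that there is no special fibre. Then $G$ acts trivially on $B$ by Proposition \ref{prop:base}, and contains no non-trivial translation by Lemma \ref{lem:translation}. So $G$ acts faithfully on $\Lambda$ by rotations, and is cyclic of order $1$, $2$, $3$, $4$ or $6$. We must exclude $4$ and $6$. (For projective surfaces this is contained in \cite{CLS}.)

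In these two cases $j$ is constant. The group acts on holomorphic $2$-forms through its rotation character, so $p_g=0$. Therefore $\chi=1$, $B=\bP^1$, $S$ is projective, and $\Pic(S)=H^2(S)$. By (E3) there is a multiple fibre $mF'$, and $F'$ is smooth because $j$ has no poles.

A local base change of degree $m$, followed by normalization, gives a smooth family of elliptic curves $E_s$ over a disc. The group $G$ acts on this family, and $E_0\to F'$ is an equivariant isogeny. So $G$ acts on $F'$ with the same rotation character. The normal bundle $\nu$ of $F'$ is a non-zero $G$-fixed point of $\Pic^0(F')$. This excludes $|G|=6$.

If $|G|=4$, then $\Pic^0(F')^G=\{0,\nu\}$, and $\nu$ pulls back to zero on $E_0$. Let $D$ be any line bundle of degree zero on the fibres. It is $G$-invariant, so its restrictions to the $E_s$ form a continuous family of points of order dividing two, vanishing at $s=0$. Hence $D$ is trivial on the generic fibre, and is represented by a vertical divisor.

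The orthogonal complement of a fibre in $H^2(S)/\Tors$, modulo its radical, is a unimodular lattice of rank eight. We have just shown that it is generated by fibre components, so it is the orthogonal sum of the root lattices of the reducible fibres. The only unimodular irreducible root lattice is $E_8$. Thus there is a fibre of type $II^*$, and $j=0$. But a rotation of order four requires $j=1728$. This proves (1).

If $p_g>0$, then $G$ acts trivially on $B$ and preserves a non-zero $2$-form, so it consists of translations. If also $G\neq 1$, there is a special fibre $mF'$, and $|G|=N$ in the notation of Proposition \ref{prop:special}. That proposition gives the number of components, and $N$ divides $m$ by Lemma \ref{lem:node}(1). This proves (2).
\end{proof}

The flux formula also gives a converse. For a multiple fibre $F=mF'$, let $d_F$ be the greatest common divisor of the numbers $D\cdot F'$, for $D\in H^2(S)$.

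\begin{theorem}\label{thm:criterion}
Suppose that $p_g(S)>0$. An automorphism $g\neq 1$ of finite order is homologically trivial if and only if the following conditions hold.
\begin{enumerate}
\item It is a translation, and maps every component of every fibre to itself.
\item There is exactly one multiplicative fibre $F_0$ with $\delta_{F_0}(g)\neq 0$.
\item For each multiple fibre $F=mF'$ other than $F_0$, the order of the restriction $g|_{F'}$ divides $d_F$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have already shown that (1) and (2) are necessary. Assume that they hold.

By (1) and Lemma \ref{lem:translation}, $g$ acts trivially on the rational cohomology of every fibre. As $g$ has finite order, the Leray spectral sequence shows that it acts trivially on $H^*(S;\bQ)$. Any loop in $S$ can be moved off the singular fibres, and then $g$ changes its class by an element of the image of $\Lambda$. By (E2), $g$ acts trivially on $H_1(S)$.

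By duality, $g$ is therefore homologically trivial if and only if $D-g^*D$ vanishes on $\Tors H_1(S)$ for all $D\in H^2(S)$. The fibre $F_0$ is multiple, and $\sum_i\gamma_i=0$ in (E2). So $\Tors H_1(S)$ is generated by the images of the groups $H_1(F')$ for the multiple fibres $F\neq F_0$.

If such an $F'$ is a cycle, then $\delta_F(g)=0$, so all the $w_j$ have a common value $w$. By Lemma \ref{lem:local}(1), the condition on $H_1(F')$ is $d_Fw=0$. If $F'$ is smooth, then $g$ acts on it as a translation $a$. By Lemma \ref{lem:local}(2), the condition is $d_Fa=0$. In both cases this is (3).
\end{proof}

\section{The proof of Theorem B}\label{sec:five}

We begin with a topological lemma, which places no restriction on $H_1$.

\begin{lemma}\label{lem:borel}
Let $G=(\bZ/p)^2$, with $p\geq 5$, act holomorphically and homologically trivially on a compact complex surface $S$. Let $H\leq G$ have order $p$. Then $G$ acts trivially on the cohomology of the fixed set $S^H$.
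\end{lemma}

\begin{proof}
The set $X=S^H$ is a disjoint union of points and smooth curves. Let $h\in G$. Since $h$ commutes with $H$, it acts on the Borel constructions of $S$ and $X$, covering the identity of $BH$. The restriction map $H^q_H(S)\to H^q_H(X)=H^q(BH\times X)$ is an $h$-equivariant isomorphism for $q>4$ (see \cite[\S2]{Edm}). By the K\"unneth formula,
$$H^6_H(S)\cong H^0(X;\Fp)\oplus H^2(X;\Fp),\qquad H^7_H(S)\cong H^1(X;\Fp).$$

In the Borel spectral sequence, $h$ acts trivially on $E_2^{k,l}=H^k(H;H^l(S))$. The groups $H^0(S)$, $H^1(S)$ and $H^4(S)$ are torsion-free, so $E_2^{5,1}=E_2^{7,0}=E_2^{3,4}=0$. There remain at most four non-zero terms in total degree six, and at most three in total degree seven. Therefore
$$(h-1)^4=0\ \text{ on } H^0(X;\Fp),\qquad (h-1)^3=0\ \text{ on } H^1(X;\Fp).$$

If $h$ moved a component of $X$, then $H^0(X;\Fp)$ would contain a copy of $\Fp[\bZ/p]$. On this module $(h-1)^{p-1}\neq 0$, which is impossible since $p-1\geq 4$. So $h$ acts trivially on $H^0(X)$ and $H^2(X)$.

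If $h$ acted non-trivially on $H^1(X)$, then the quotient lattice $(h-1)H^1(X)$ would be a non-zero projective module over $\bZ[\epsilon(1/p)]$. Its reduction modulo $p$ is free over $\Fp[h]/(h-1)^{p-1}$, so $(h-1)^{p-2}\neq 0$ on $H^1(X;\Fp)$. This is impossible since $p-2\geq 3$.
\end{proof}

\begin{proposition}\label{prop:identity}
In the situation of Lemma \ref{lem:borel}, let $R$ be the sum of all the irreducible curves which are fixed pointwise by some non-trivial element of $G$. Then $K_S^2+K_S\cdot R=0$.
\end{proposition}

\begin{proof}
Put $e=e(S)$. At a fixed point of $G$, the tangent representation is the group of all diagonal matrices of order dividing $p$. So the point is isolated in $S^G$. Two subgroups of order $p$ fix a curve through it, and it is an isolated fixed point of the other $p-1$. The curve $R$ has smooth components, and its nodes are exactly the points of $S^G$.

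Let $H$ have order $p$. By the Lefschetz formula and Lemma \ref{lem:borel}, we have $|S^G|=e(S^H)=e$, and every isolated point of $S^H$ is fixed by $G$. Summing over the $p+1$ subgroups $H$ gives
$$(p+1)e=\sum_{C\subset R}e(C)+(p-1)e.$$
The adjunction formula now shows that
\begin{equation}\label{eq:adjunction}
R^2+K_S\cdot R=-\sum_{C\subset R}e(C)+2e=0.
\end{equation}

Every stabilizer is generated by reflections, so $Y=S/G$ is a smooth surface. Since $G$ acts trivially on rational cohomology, $Y$ has the same Euler characteristic and signature as $S$. Hence $K_Y^2=K_S^2$. The pullback of $K_Y$ to $S$ is $K_S-(p-1)R$, so
$$\big(K_S-(p-1)R\big)^2=p^2K_S^2.$$
Substituting \eqref{eq:adjunction} gives $(p^2-1)(K_S^2+K_S\cdot R)=0$.
\end{proof}

\begin{proof}[The proof of Theorem B]
On a minimal surface of general type, $K_S$ is nef and $K_S^2>0$. Thus $K_S^2+K_S\cdot R>0$ for every effective divisor $R$. By Proposition \ref{prop:identity}, the group $\Aut_\bZ(S)$ does not contain $(\bZ/p)^2$.
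\end{proof}

Corollary C follows. The minimal surfaces with $\kappa=0$ and $e\neq 0$ are the K3 and Enriques surfaces, and a $p$-group of rank one is cyclic when $p$ is odd.

\section{Some examples}\label{sec:six}

Our first example proves part (3) of Theorem A. Twisting by a torsion section is classical, and is used in \cite{CLS} to construct automorphisms acting trivially on rational cohomology. Theorem \ref{thm:criterion} lets us check triviality over $\bZ$.

\begin{example}\label{ex:twist}
Let $n\geq 2$ and $N\in\{2,3\}$. Let $J$ be the relatively minimal elliptic surface over the $t$-line defined by
$$y^2=x(x^2+t^{2n}x+1)\quad (N=2),\qquad y^2+t^nxy+y=x^3\quad (N=3).$$
The discriminants are non-zero multiples of $t^{4n}-4$ and $t^{3n}-27$. So the fibre at $t=0$ is smooth, and the finite singular fibres have type $I_1$. The fibre at infinity has type $I_{8n}$ or $I_{9n}$, and $e(J)=12n$. In both cases the section $(0,0)$ has order $N$.

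Let $J'$ be the relatively minimal model of the base change $t=s^N$. It carries two commuting automorphisms of order $N$: the deck transformation $\rho$, and the translation $T$ by $(0,0)$.

The map $\rho$ fixes the fibre at $s=0$ pointwise. It also preserves the cycle at infinity, because it preserves the zero section and the monodromy of $J$ at infinity is unipotent. The surface $J'$ has no multiple fibres and only one reducible fibre. By Lemma \ref{lem:translation}, $T$ must move the components of that fibre, so it shifts them cyclically with order $N$. It follows that $\la\rho T\ra$ acts freely on $J'$.

The quotient $S=J'/\la\rho T\ra$ is a smooth projective elliptic surface over the $t$-line. It has two multiple fibres, both of multiplicity $N$, at $0$ and $\infty$. We have $\chi=n$, $p_g=n-1$ and $H_1(S)=\bZ/N$. By (E3), $S$ is minimal with $\kappa(S)=1$.

The translation $T$ induces an automorphism $g$ of $S$ of order $N$, which is also induced by $\rho^{-1}$. Hence $g$ preserves all fibre components, and fixes the multiple fibre at $0$ pointwise. By Lemma \ref{lem:translation}, we have $\delta_F(g)\neq 0$ exactly for the fibre at infinity. Theorem \ref{thm:criterion} shows that $g$ is homologically trivial. By part (1) of Theorem A, $\Aut_\bZ(S)\cong\bZ/N$.
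\end{example}

Torsion in the first homology is not needed for such examples.

\begin{example}
In Example \ref{ex:twist}, take $n\geq 2$ and undo the logarithmic transformation at $t=0$. That is, replace a neighbourhood of this fibre by the corresponding piece of $J$ (see \cite[V.13]{BHPV}). The gluing commutes with translations, so $g$ extends to the new surface. This surface is K\"ahler and has a single multiple fibre, so $H_1=0$. Condition (3) of Theorem \ref{thm:criterion} is now empty, and again $\Aut_\bZ\cong\bZ/N$.
\end{example}

Finally, Theorem B depends on the positivity of the canonical class.

\begin{example}
The diagonal subgroup $(\bZ/p)^2\leq PGL_3(\bC)$ acts homologically trivially on $\bP^2$. The curve $R$ is the coordinate triangle, so $K^2=9$ and $K\cdot R=-9$, as predicted by Proposition \ref{prop:identity}.
\end{example}

\end{document}
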